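\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\at{at}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\CRdim{CRdim}
\DeclareMathOperator\derived{\mathbf{D}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Rdim{Rdim}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\newcommand\bounded{\mathrm{b}}
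\newcommand\LLL{\mathbf{L}}

\title{Rouquier dimension and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study whether the Rouquier dimension of dg algebras is superadditive under tensor products. In general it is not: tensoring with a suitable von Neumann regular algebra lowers the dimension of every finite-dimensional algebra of finite global dimension to at most~$3$. We then prove superadditivity when the dimension of one factor is accounted for by a family of modules, and the other factor is any algebra whose dimension as a vector space is smaller than the cardinality of the ground field. This bound on the size is sharp. Finally we show that Olander's countable Rouquier dimension is superadditive for all complex dg algebras of countable dimension.
\end{abstract}

\section{Introduction}
The Rouquier dimension of a triangulated category is the number of cones needed to build all its objects from a single one \cite{BvdB,Rouquier}. For a dg algebra~$A$ over a field~$k$ we write~$\Rdim A$ for the dimension of the category~$\Perf A$ of perfect modules. It is meant to be a categorical version of the dimension of a variety, and Orlov has conjectured that the two agree for smooth quasi-projective varieties \cite{Orlov}.

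One therefore wants to know how it behaves under products, a theme taken up in \cite{BF,EL,Yang}. It is not additive: path algebras of Dynkin quivers have dimension~$0$, and their tensor products usually do not. What one can hope for is the inequality
\begin{equation}
  \label{equation:superadditive}
  \Rdim(A\otimes_k B)\geq\Rdim A+\Rdim B,
\end{equation}
whose analogue for the weak global dimension is classical \cite{ERZ}.

The difficulty is that a generator for~$A\otimes_k B$ need not be an external product. The standard lower bounds, due to Rouquier \cite{Rouquier} and Oppermann \cite{Oppermann}, avoid this by moving an object in a family until it is in general position with respect to the generator. They give \eqref{equation:superadditive} when the dimensions of \emph{both} factors are detected by families. To our knowledge no counterexample to \eqref{equation:superadditive} was known, and neither was any case in which one factor has positive dimension and nothing is assumed about how the dimension of the other arises. In this paper we provide both.

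\paragraph{A counterexample}
The first result says that \eqref{equation:superadditive} is false, and by an arbitrarily large amount. Even the inequality~$\Rdim(A\otimes_k B)\geq\Rdim B$ fails.

\begin{alphatheorem}
  \label{theorem:counterexample}
  Let~$k$ be an infinite field. There exists a non-zero von Neumann regular $k$-algebra~$A$ with~$\dim_k A\leq|k|$ and~$\Rdim A=0$, such that
  \begin{equation}
    \Rdim(A\otimes_k B)\leq 3
  \end{equation}
  for every finite-dimensional algebra~$B$ of finite global dimension.
\end{alphatheorem}
Here~$\Rdim B$ can be arbitrarily large: it equals~$n$ for the Beilinson algebra of~$\mathbb{P}^n$ \cite{Rouquier}.

\paragraph{Geometric factors}
The second result shows that this cannot happen for smaller algebras. We say that a dg algebra~$B$ \emph{has~$d$ parameters} if it has a family of finite-dimensional perfect modules on whose generic member a product of~$d$ Kodaira--Spencer classes is non-zero, see definition~\ref{definition:parameters}. The basic example is the family of points on a variety of dimension~$d$.

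\begin{alphatheorem}
  \label{theorem:parameters}
  Let~$k$ be an uncountable algebraically closed field of characteristic~$0$, and let~$A$ and~$B$ be dg algebras with~$\dim_k A,\dim_k B<|k|$. If~$B$ has~$d$ parameters, then
  \begin{equation}
    \Rdim(A\otimes_k B)\geq\Rdim A+d.
  \end{equation}
  In particular \eqref{equation:superadditive} holds if~$B$ has~$\Rdim B$ parameters.
\end{alphatheorem}
The algebra~$A$ is not required to be smooth or proper, or to have any finite-dimensional modules. The Beilinson algebra of~$\mathbb{P}^n$ has~$n$ parameters, so by theorem~\ref{theorem:counterexample} the condition~$\dim_k A<|k|$ cannot be relaxed to~$\dim_k A\leq|k|$. The same threshold governs Amitsur's results on algebras over large fields \cite{Amitsur}.

For schemes we obtain the following, where~$X$ may be singular and non-reduced.

\begin{alphacorollary}
  \label{corollary:schemes}
  Let~$X$ be a non-empty separated scheme of finite type over~$\mathbb{C}$, and let~$Y$ be a complex variety. Then
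  \begin{equation}
    \Rdim\derived^\bounded(\coh X\times Y)\geq\Rdim\derived^\bounded(\coh X)+\dim Y.
  \end{equation}
\end{alphacorollary}

\paragraph{Countable dimension}
Olander has introduced a variant~$\CRdim$ of the Rouquier dimension in which countably many generators are allowed \cite{Olander}. For this invariant we need no assumption on families at all.

\begin{alphatheorem}
  \label{theorem:countable}
  Let~$k$ be an uncountable algebraically closed field, and let~$A$ and~$B$ be dg algebras of countable dimension over~$k$. Then
  \begin{equation}
    \CRdim(A\otimes_k B)\geq\CRdim A+\CRdim B.
  \end{equation}
\end{alphatheorem}

\paragraph{What remains open}
These results do not decide \eqref{equation:superadditive} for two arbitrary smooth and proper dg algebras. The algebra in theorem~\ref{theorem:counterexample} is not proper, and theorem~\ref{theorem:parameters} needs a family on one side. We explain the obstacle in remark~\ref{remark:obstacle}.

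\section{Preliminaries}
\label{section:preliminaries}
In this section we fix the notation and collect the tools we need.

All dg algebras have non-zero cohomology, and modules are right modules unless stated otherwise. We write~$\dim_k A$ for the dimension of the underlying vector space of~$A$, and~$\derived(A)$ for its unbounded derived category. For an~$A$-module~$M$ and a~$B$-module~$N$ we denote by~$M\boxtimes N$ the~$A\otimes_k B$-module~$M\otimes_k N$. If~$F$ and~$E$ are perfect, there is the K\"unneth isomorphism
\begin{equation}
  \label{equation:kunneth}
  \Hom^\bullet(F,M)\otimes_k\Hom^\bullet(E,N)\cong\Hom^\bullet(F\boxtimes E,M\boxtimes N).
\end{equation}
Likewise, morphisms out of a perfect module commute with flat extension of scalars.

We will often use that~$\Perf$ commutes with filtered unions of dg algebras. That is, any finite collection of perfect modules, morphisms, exact triangles and identities between morphisms is defined at a finite stage.

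\subsection{Generation and ghosts}
Let~$\mathcal{S}$ be a set of perfect~$A$-modules. We put~$\langle\mathcal{S}\rangle_0=0$, and let~$\langle\mathcal{S}\rangle_1$ consist of the summands of finite sums of shifts of objects in~$\mathcal{S}$. Inductively,~$\langle\mathcal{S}\rangle_{n+1}$ consists of the summands of extensions of an object of~$\langle\mathcal{S}\rangle_n$ by an object of~$\langle\mathcal{S}\rangle_1$. Then~$\Rdim A$ (resp.~$\CRdim A$) is the least~$n$ such that~$\Perf A=\langle\mathcal{S}\rangle_{n+1}$ for some set~$\mathcal{S}$ with one element (resp.~countably many elements). It is~$\infty$ if there is no such~$n$.

A morphism~$f$ in~$\derived(A)$ is an \emph{$\mathcal{S}$-ghost} if~$\Hom^\bullet(G,f)=0$ for all~$G\in\mathcal{S}$. It is a \emph{phantom} if this holds for every perfect module~$G$. The following is the ghost lemma, together with its well-known converse.

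\begin{lemma}
  \label{lemma:ghost}
  Let~$F$ be a perfect module. Then~$F\notin\langle\mathcal{S}\rangle_n$ if and only if there are~$\mathcal{S}$-ghosts~$F=F_0\to F_1\to\dots\to F_n$ in~$\derived(A)$ with non-zero composition.
\end{lemma}

\begin{proof}
  By induction on~$n$, a composition of~$n$ ghosts is annihilated by~$\Hom^\bullet(P,-)$ for every~$P\in\langle\mathcal{S}\rangle_n$. This proves one implication.

  For the other, define~$F_{i+1}$ as the cone of the evaluation map
  \begin{equation}
    \bigoplus_{G\in\mathcal{S}}\bigoplus_{j\in\mathbb{Z}}\Hom(G[j],F_i)\otimes_k G[j]\to F_i.
  \end{equation}
  Then~$F_i\to F_{i+1}$ is a ghost. If~$F\to F_n$ is zero, then~$F$ is a summand of an~$n$-fold extension of arbitrary direct sums of shifts of objects in~$\mathcal{S}$. A compact object with this property lies in~$\langle\mathcal{S}\rangle_n$, by \cite[proposition~2.2.4]{BvdB}.
\end{proof}

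\subsection{Kodaira--Spencer classes}
\label{subsection:atiyah}
The material in this subsection is used in section~\ref{section:parameters}. It is a special case of the theory of Atiyah classes \cite{Illusie}.

Let~$K/k_0$ be a field extension, let~$C_0$ be a dg algebra over~$k_0$, and put~$C=C_0\otimes_{k_0}K$. A~$k_0$-derivation~$\partial$ of~$K$ extends to a derivation~$\id\otimes\partial$ of~$C$, which commutes with the differential. Let~$(M,\delta)$ be a semifree~$C$-module. Differentiating the coefficients with respect to a homogeneous basis gives a~$k_0$-linear map~$\nabla\colon M\to M$ of degree~$0$ such that
\begin{equation}
  \nabla(mc)=\nabla(m)c+m\partial(c).
\end{equation}
We call any such map a connection. The commutator~$\nabla\delta-\delta\nabla$ is~$C$-linear and closed of degree~$1$. We denote its class by
\begin{equation}
  \at_\partial(M)\in\Hom^1(M,M).
\end{equation}

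\begin{lemma}
  \label{lemma:atiyah}
  The class~$\at_\partial(M)$ depends only on the object~$M$ of~$\derived(C)$. Moreover,
  \begin{enumerate}
    \item it is compatible with field extensions~$K'/K$, for any extension of~$\partial$ to~$K'$;
    \item it is a~$G$-ghost for every~$G=G_0\otimes_{k_0}K$ with~$G_0\in\Perf C_0$;
    \item for external products over~$K$ we have
      \begin{equation}
        \at_\partial(M\boxtimes N)=\at_\partial(M)\boxtimes\id_N+\id_M\boxtimes\at_\partial(N).
      \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let~$u\colon M\to M'$ be a closed morphism of degree~$j$ between semifree modules with connections. Then~$\nabla'u-u\nabla$ is~$C$-linear, and it is a homotopy which shows that
  \begin{equation}
    \label{equation:natural}
    \at_\partial(M')\circ u=(-1)^ju\circ\at_\partial(M).
  \end{equation}
  Taking~$u$ to be a quasi-isomorphism gives the independence of all choices.

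  The first property is seen by using the same basis over~$K'$. For the second, the connection~$\id\otimes\partial$ on~$G_0\otimes_{k_0}K$ commutes with the differential. So~$\at_\partial(G)=0$, and we apply \eqref{equation:natural} to morphisms out of~$G$. For the third, use the connection~$\nabla\otimes\id+\id\otimes\nabla$ on~$M\otimes_K N$.
\end{proof}

Up to sign,~$\at_\partial(M)$ is the class of the self-extension~$M\otimes_K K[\epsilon]/(\epsilon^2)$ of~$M$, on which~$a\in K$ acts as~$a+\partial(a)\epsilon$. This description is invariant under Morita equivalences defined over~$k_0$. For a sheaf it is the usual Kodaira--Spencer class in the direction~$\partial$.

\section{A counterexample to superadditivity}
\label{section:counterexample}
In this section we prove theorem~\ref{theorem:counterexample}. We first construct a very large example, and then cut it down to size.

Put~$\kappa_0=|k|$, $\kappa_{i+1}=2^{\kappa_i}$ and~$\kappa=\sup_i\kappa_i$. Let~$V$ be a vector space of dimension~$\kappa$, and let~$U=\End_k(V)$. This algebra is von Neumann regular: for every~$u\in U$ there is a~$v\in U$ with~$uvu=u$.

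Fix a finite-dimensional algebra~$B$ of finite global dimension, and let~$\Mod_\kappa B$ be the abelian category of~$B$-modules of dimension at most~$\kappa$.

\begin{lemma}
  \label{lemma:big-modules}
  There is an equivalence~$\Perf(U\otimes_k B)\cong\derived^\bounded(\Mod_\kappa B)$.
\end{lemma}

\begin{proof}
  Since~$B$ is finite-dimensional, we have
  \begin{equation}
    \End_B(V\otimes_k B)=\Hom_k(V,V\otimes_k B)=U\otimes_k B.
  \end{equation}
  So the category of finitely generated projective~$U\otimes_k B$-modules is equivalent to that of summands of finite sums of copies of~$V\otimes_k B$. These are precisely the projective~$B$-modules of dimension at most~$\kappa$. Every object of~$\Mod_\kappa B$ has a finite resolution by such modules, and passing to bounded homotopy categories gives the claim.
\end{proof}

\begin{proposition}
  \label{proposition:big-example}
  There exists an object~$G_B$ such that~$\Perf(U\otimes_k B)=\langle G_B\rangle_4$.
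\end{proposition}

\begin{proof}
  We work in~$\derived^\bounded(\Mod_\kappa B)$. There are at most~$2^{\kappa_i}=\kappa_{i+1}$ isomorphism classes of~$B$-modules of dimension at most~$\kappa_i$. Let~$G_B$ be the direct sum of countably many copies of each module of dimension less than~$\kappa$, taken up to isomorphism. It has dimension at most~$\kappa$, so it is an object of~$\Mod_\kappa B$.

  Any~$N\in\Mod_\kappa B$ is the union of an increasing sequence of submodules~$N_i$ with~$\dim_k N_i\leq\kappa_i$. Hence there is an exact sequence
  \begin{equation}
    0\to\bigoplus_{i\geq 0}N_i\to\bigoplus_{i\geq 0}N_i\to N\to 0.
  \end{equation}
  The module~$\bigoplus_i N_i$ is a summand of~$G_B$, so~$N\in\langle G_B\rangle_2$.

  Finally, let~$M$ be a bounded complex and~$Z\subseteq M$ its subcomplex of cycles. Both~$Z$ and~$M/Z$ have zero differential, so they are finite sums of shifts of modules and lie in~$\langle G_B\rangle_2$. Therefore~$M\in\langle G_B\rangle_4$.
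\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:counterexample}]
  We construct subalgebras~$A_0\subseteq A_1\subseteq\dots\subseteq U$ of cardinality~$|k|$, as in the L\"owenheim--Skolem theorem.

  Up to isomorphism there are at most~$|k|$ finite-dimensional algebras~$B$ of finite global dimension. Each~$G_B$ is defined over~$A'\otimes_k B$ for a finitely generated subalgebra~$A'\subseteq U$. So we can choose~$A_0$ such that every~$G_B$ comes from an object of~$\Perf(A_0\otimes_k B)$. We fix such objects, and keep the notation~$G_B$ for them and for their extensions of scalars.

  Suppose that~$A_m$ is given. Up to isomorphism there are at most~$|k|$ pairs~$(B,M)$ with~$M\in\Perf(A_m\otimes_k B)$. By proposition~\ref{proposition:big-example}, each~$M$ lies in~$\langle G_B\rangle_4$ after extending scalars to~$U$. This is witnessed by finitely many objects, triangles and splittings, so it already holds after adjoining finitely many elements of~$U$ to~$A_m$. Let~$A_{m+1}$ be generated by~$A_m$, by these elements for all pairs~$(B,M)$, and by one element~$v$ with~$uvu=u$ for every~$u\in A_m$.

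  The union~$A=\bigcup_m A_m$ is von Neumann regular and has cardinality~$|k|$. Every perfect~$A\otimes_k B$-module comes from some~$A_m\otimes_k B$, hence lies in~$\langle G_B\rangle_4$. So~$\Rdim(A\otimes_k B)\leq 3$.

  Over a von Neumann regular ring the image of a map of finitely generated projective modules is a direct summand. Thus every perfect~$A$-module is a finite sum of shifts of finitely generated projective modules, and~$\Rdim A=0$.
\end{proof}

\begin{remark}
  If~$A$ has a module~$W$ whose total cohomology is non-zero and finite-dimensional, then~$\Rdim(A\otimes_k B)\geq\Rdim B$ for all~$B$. Indeed, tensoring over~$A$ with the dual of~$W$ is an exact functor~$\Perf(A\otimes_k B)\to\Perf B$, and every~$E$ is a summand of a shift of the image of~$A\boxtimes E$. So the algebra in theorem~\ref{theorem:counterexample} necessarily has no non-zero finite-dimensional representations.
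\end{remark}

\section{Superadditivity for algebras with parameters}
\label{section:parameters}
In this section we prove theorem~\ref{theorem:parameters} and corollary~\ref{corollary:schemes}. Throughout,~$k$ is uncountable, algebraically closed and of characteristic~$0$. The following notion is a first-order version of the condition used by Oppermann \cite{Oppermann}.

\begin{definition}
  \label{definition:parameters}
  A dg algebra~$B$ \emph{has~$d$ parameters} if there exist a finitely generated field extension~$Q/k$, $k$-derivations~$\partial_1,\ldots,\partial_d$ of~$Q$, and a perfect~$B\otimes_k Q$-module~$\mathcal{E}$ whose total cohomology is finite-dimensional over~$Q$, such that
  \begin{equation}
    \at_{\partial_1}(\mathcal{E})\circ\dots\circ\at_{\partial_d}(\mathcal{E})\neq 0
    \quad\text{in }\Hom^d(\mathcal{E},\mathcal{E}).
  \end{equation}
\end{definition}

The first step is to replace the family by a single module, and the derivations of~$Q$ by derivations of the ground field. We call a subfield of~$k$ \emph{small} if its cardinality is less than~$|k|$.

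\begin{lemma}
  \label{lemma:generic}
  Let~$B$ have~$d$ parameters, and assume that~$B=B_0\otimes_{k_0}k$ for a small subfield~$k_0$. Then there exist~$k_0$-derivations~$\partial_1,\ldots,\partial_d$ of~$k$ and a perfect~$B$-module~$E$ with finite-dimensional total cohomology, such that
  \begin{equation}
    \label{equation:nonzero-product}
    \at_{\partial_1}(E)\circ\dots\circ\at_{\partial_d}(E)\neq 0.
  \end{equation}
\end{lemma}

\begin{proof}
  Write~$Q=k(x_1,\ldots,x_m)$. This field is the filtered union of the fields~$k_1(x_1,\ldots,x_m)$, where~$k_1\subset k$ is finitely generated over~$k_0$. Choose~$k_1$ so large that~$Q_1=k_1(x_1,\ldots,x_m)$ contains all the~$\partial_i(x_j)$, and that~$\mathcal{E}$ comes from a perfect~$B_0\otimes_{k_0}Q_1$-module~$\mathcal{E}_1$. Then the~$\partial_i$ preserve~$Q_1$. By lemma~\ref{lemma:atiyah} the product of the classes~$\at_{\partial_i}(\mathcal{E}_1)$ is non-zero, and the cohomology of~$\mathcal{E}_1$ is finite-dimensional over~$Q_1$.

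  The field~$k$ is algebraically closed and has infinite transcendence degree over~$k_1$. So there is an embedding~$Q_1\hookrightarrow k$ over~$k_1$. As the characteristic is~$0$, the derivations~$\partial_i$ extend along it. Now take~$E=\mathcal{E}_1\otimes_{Q_1}k$, and apply lemma~\ref{lemma:atiyah} once more.
\end{proof}

\begin{lemma}
  \label{lemma:contraction}
  Let~$G\in\Perf(A\otimes_k B)$, and let~$E$ be a~$B$-module with finite-dimensional total cohomology. Then there exists a~$G_E\in\Perf A$ such that~$f\boxtimes\id_E$ is a~$G$-ghost whenever~$f$ is a~$G_E$-ghost.
\end{lemma}

\begin{proof}
  Let~$E^*$ be the~$k$-linear dual of~$E$, which is a left~$B$-module, and put~$G_E=G\otimes_B^\LLL E^*$. This is a perfect~$A$-module, because for~$G=A\otimes_k B$ it equals~$A\otimes_k E^*$. For every~$A$-module~$M$ the natural map~$M\boxtimes E\to\Hom_k(E^*,M)$ is a quasi-isomorphism. By adjunction we get an isomorphism
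  \begin{equation}
    \RHom_{A\otimes_k B}(G,M\boxtimes E)\cong\RHom_A(G_E,M)
  \end{equation}
  which is natural in~$M$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:parameters}]
  Let~$a$ be an integer with~$0\leq a\leq\Rdim A$, and let~$G\in\Perf(A\otimes_k B)$. We have to find a perfect module which does not lie in~$\langle G\rangle_{a+d}$.

  As~$\dim_k A,\dim_k B<|k|$ and~$k$ is uncountable, the structure constants of~$A$ and~$B$ generate a small subfield~$k_0$. After adjoining finitely many elements we may assume that~$G$ is defined over~$k_0$ too. Choose~$E$ and~$\partial_1,\ldots,\partial_d$ as in lemma~\ref{lemma:generic}, and then~$G_E$ as in lemma~\ref{lemma:contraction}.

  Since~$\Rdim A\geq a$, there is a perfect~$A$-module~$F\notin\langle G_E\rangle_a$. By lemma~\ref{lemma:ghost} there is a non-zero morphism~$f\colon F\to F_a$ which is a composition of~$a$ ghosts for~$G_E$. Consider
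  \begin{equation}
    h=(f\boxtimes\id_E)\circ\at_{\partial_1}(F\boxtimes E)\circ\dots\circ\at_{\partial_d}(F\boxtimes E)
    \in\Hom^d(F\boxtimes E,F_a\boxtimes E).
  \end{equation}
  The morphism~$f\boxtimes\id_E$ is a composition of~$a$ ghosts for~$G$, by lemma~\ref{lemma:contraction}. Each of the other~$d$ factors is a~$G$-ghost by lemma~\ref{lemma:atiyah}, because~$G$ is defined over~$k_0$.

  It remains to show that~$h\neq 0$. By \eqref{equation:kunneth} we have
  \begin{equation}
    \Hom^d(F\boxtimes E,F_a\boxtimes E)=\bigoplus_{i\in\mathbb{Z}}\Hom^i(F,F_a)\otimes_k\Hom^{d-i}(E,E).
  \end{equation}
  Expand~$h$ using the Leibniz rule from lemma~\ref{lemma:atiyah}. A term in which exactly~$i$ of the classes act on~$F$ lies in the summand with index~$i$. Hence the component of~$h$ with index~$0$ is
  \begin{equation}
    f\otimes\bigl(\at_{\partial_1}(E)\circ\dots\circ\at_{\partial_d}(E)\bigr),
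  \end{equation}
  which is non-zero by \eqref{equation:nonzero-product}. Lemma~\ref{lemma:ghost} now gives~$F\boxtimes E\notin\langle G\rangle_{a+d}$.
\end{proof}

For the corollary we need two facts about separated schemes of finite type over a perfect field. The bounded derived category of coherent sheaves has a classical generator \cite[theorem~7.38]{Rouquier}, and the external product of two classical generators is a classical generator on the product \cite[\S6]{Lunts}.

\begin{proof}[Proof of corollary~\ref{corollary:schemes}]
  Let~$A$ and~$B$ be the derived endomorphism algebras of classical generators~$G_X$ and~$G_Y$. Their cohomology has countable dimension, so we can replace them by quasi-isomorphic dg subalgebras of countable dimension. The categories of perfect modules over~$A$, $B$ and~$A\otimes_{\mathbb{C}}B$ are the bounded derived categories of~$X$, $Y$ and~$X\times Y$. By theorem~\ref{theorem:parameters} it suffices to show that~$B$ has~$d=\dim Y$ parameters.

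  Let~$Q=\mathbb{C}(Y)$, and let~$y$ be the tautological~$Q$-point of~$Y_Q$, which is a smooth point. The sheaf~$\mathcal{O}_y$ is the restriction of~$\mathcal{O}_\Delta$ from~$Y\times Y$. It therefore lies in the thick subcategory generated by~$G_Y\otimes_{\mathbb{C}}Q$, and defines a perfect~$B\otimes_{\mathbb{C}}Q$-module. Its cohomology is finite-dimensional, because~$G_Y$ is a perfect complex on the smooth locus.

  A~$\mathbb{C}$-derivation~$\partial$ of~$Q$ is the same as a tangent vector to~$Y_Q$ at~$y$. By the description at the end of section~\ref{subsection:atiyah}, the class~$\at_\partial(\mathcal{O}_y)$ is, up to sign, this vector in~$\Ext^1(\mathcal{O}_y,\mathcal{O}_y)=\mathrm{T}_yY_Q$. As~$\Ext^\bullet(\mathcal{O}_y,\mathcal{O}_y)$ is the exterior algebra on~$\mathrm{T}_yY_Q$, the classes of a basis~$\partial_1,\ldots,\partial_d$ have non-zero product.
\end{proof}

Taking~$Y=\mathbb{P}^n$ and~$G_Y=\bigoplus_{i=0}^n\mathcal{O}(i)$, the same argument shows over any field that the Beilinson algebra has~$n$ parameters.

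\begin{remark}
  \label{remark:obstacle}
  The naive way to prove \eqref{equation:superadditive} is to take the external product of two chains of ghosts. This is circular. By lemma~\ref{lemma:contraction} the chain for~$A$ has to be adapted to the modules in the chain for~$B$, and vice versa.

  In the proof above~$F$ is chosen after~$E$, and there is no reason for~$\id_F\boxtimes\at_\partial(E)$ to be a ghost. What saves the argument is that a derivation of~$k$ also acts on~$F$, and so supplies the correction term~$\at_\partial(F)\boxtimes\id_E$. We do not know how to correct ghosts which do not come from derivations.
\end{remark}

\section{Superadditivity of the countable dimension}
\label{section:countable}
In this section we prove theorem~\ref{theorem:countable}. Here the circularity of remark~\ref{remark:obstacle} can be broken in another way, by defining the two chains over algebraically independent subfields. We need one property of phantoms.

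\begin{lemma}
  \label{lemma:phantom}
  Let~$A_0$ and~$B_0$ be dg algebras over a field~$k_0$, let~$f$ be a phantom in~$\derived(A_0)$, and let~$N$ be any~$B_0$-module. Then~$f\boxtimes\id_N$ is a phantom in~$\derived(A_0\otimes_{k_0}B_0)$.
\end{lemma}

\begin{proof}
  By duality~$\HH^\bullet(f\otimes_{A_0}^\LLL L)=0$ for every perfect left~$A_0$-module~$L$. A semifree module is the filtered union of its finitely generated semifree submodules, so the same holds for every left module~$L$.

  Now let~$P$ be a perfect~$A_0\otimes_{k_0}B_0$-module, with dual left module~$P^\vee$. There is an isomorphism
  \begin{equation}
    \Hom^\bullet(P,M\boxtimes N)\cong\HH^\bullet\bigl(M\otimes_{A_0}^\LLL(N\otimes_{B_0}^\LLL P^\vee)\bigr)
  \end{equation}
  which is natural in~$M$. Taking~$L=N\otimes_{B_0}^\LLL P^\vee$ gives the claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:countable}]
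  Let~$a\leq\CRdim A$ and~$b\leq\CRdim B$ be non-negative integers, and let~$\mathcal{S}$ be a countable set of perfect~$A\otimes_k B$-modules. Choose a countable algebraically closed subfield~$k_0\subset k$ over which~$A$, $B$ and all the objects of~$\mathcal{S}$ are defined. Write~$A_0$ and~$B_0$ for the models of~$A$ and~$B$.

  The category~$\Perf A_0$ has countably many isomorphism classes. For a field~$K\supseteq k_0$ let~$\mathcal{S}_K$ be the set of their extensions of scalars to~$K$. Since~$\CRdim A\geq a$, some perfect~$A$-module does not lie in~$\langle\mathcal{S}_k\rangle_a$. It comes from a perfect module~$F$ over~$A_0\otimes_{k_0}K$, with~$K/k_0$ finitely generated, and then~$F\notin\langle\mathcal{S}_K\rangle_a$. By lemma~\ref{lemma:ghost} there is a chain
  \begin{equation}
    F=F_0\xrightarrow{f_1}F_1\to\dots\xrightarrow{f_a}F_a
  \end{equation}
  of~$\mathcal{S}_K$-ghosts with non-zero composition~$f$. By adjunction, each~$f_i$ is a phantom when viewed in~$\derived(A_0)$.

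  In the same way we find a finitely generated extension~$K'/k_0$ and a chain
  \begin{equation}
    E=E_0\xrightarrow{g_1}E_1\to\dots\xrightarrow{g_b}E_b
  \end{equation}
  in~$\derived(B_0\otimes_{k_0}K')$ with~$E$ perfect and non-zero composition~$g$, such that each~$g_j$ is a phantom in~$\derived(B_0)$.

  As~$k_0$ is algebraically closed, the ring~$R=K\otimes_{k_0}K'$ is a domain. Its fraction field is finitely generated over~$k_0$, so it embeds in~$k$ over~$k_0$. Fix such an embedding. It makes~$k$ a flat~$R$-algebra, and from now on we regard~$K$ and~$K'$ as subfields of~$k$ through it. We indicate extension of scalars to~$k$ by a subscript.

  Let~$P$ be a perfect~$A_0\otimes_{k_0}B_0$-module. By flatness we have natural isomorphisms
  \begin{equation}
    \Hom^\bullet\bigl(P_k,(F_i)_k\boxtimes(E_j)_k\bigr)\cong\Hom^\bullet(P,F_i\otimes_{k_0}E_j)\otimes_R k.
  \end{equation}
  Together with lemma~\ref{lemma:phantom} this shows that all the morphisms~$(f_i)_k\boxtimes\id$ and~$\id\boxtimes(g_j)_k$ are~$\mathcal{S}$-ghosts. So~$f_k\boxtimes g_k$ is a composition of~$a+b$ ghosts for~$\mathcal{S}$.

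  The morphisms~$f_k$ and~$g_k$ are non-zero because~$F$ and~$E$ are perfect, and hence~$f_k\boxtimes g_k\neq 0$ by \eqref{equation:kunneth}. By lemma~\ref{lemma:ghost} we conclude that~$F_k\boxtimes E_k\notin\langle\mathcal{S}\rangle_{a+b}$.
\end{proof}

\begin{remark}
  Some bound on the size is needed in theorem~\ref{theorem:countable} as well. Let~$k=\mathbb{C}$ and let~$B$ be the Beilinson algebra of~$\mathbb{P}^n$. Any countable set of perfect~$B$-modules is defined over a small subfield, so lemmas~\ref{lemma:ghost}, \ref{lemma:atiyah} and~\ref{lemma:generic} give~$\CRdim B\geq n$. For the algebra~$A$ of theorem~\ref{theorem:counterexample} we nevertheless have~$\CRdim(A\otimes_k B)\leq 3$.
\end{remark}

\end{document}
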